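\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\mil}{{\widehat X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\CT}{{\mathcal C}^{1,\gamma}_\Theta}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{exs}{Example}

\begin{document}
\title[The Milstein scheme for SDEs with discontinuous drift]{The exact error rate of the Milstein scheme for systems of SDEs with a discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$-dimensional stochastic differential equations (SDEs) whose drift coefficient is piecewise Lipschitz continuous and may jump along finitely many, possibly intersecting, $C^{1,1}$-hypersurfaces. The diffusion coefficient is Lipschitz continuous and piecewise $C^{1,1/2}$. Near the hypersurfaces the coefficients are bounded and the noise has a non-degenerate normal component. No other non-degeneracy is required.

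Under more restrictive conditions, Rauh\"ogger obtained the $L_p$-error rate $3/4-$ for a transformed Milstein scheme and conjectured the same rate for the Milstein scheme itself. We prove this conjecture with the full rate $3/4$, for all $p$ and $d$. We also prove a matching lower bound for every such equation whose solution can reach a jump of the Stratonovich drift. It applies to all methods that use the Brownian motion and its iterated integrals on a fixed grid. Finally, under conditions that include those of Rauh\"ogger, an explicit step size control raises the rate of the Milstein scheme to $1$. No transformation is used in the schemes or in the proofs.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d,m\in\N$ and an $m$-dimensional Brownian motion $W=(W_1,\dots,W_m)^\top$ on a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,1]},\PP)$ satisfying the usual conditions. We are concerned with strong approximation of the stochastic differential equation (SDE)
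\begin{equation}\label{SDE}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
with $x_0\in\R^d$ and measurable coefficients $\mu\colon\R^d\to\R^d$ and $\sigma=(\sigma_1,\dots,\sigma_m)\colon\R^d\to\R^{d\times m}$. The Milstein scheme $\mil_n$ with $n$ equidistant steps, see \eqref{scheme}, uses the increments of $W$ and the iterated integrals
\[
J(s,t)=\Bigl(\int_s^t(W_{j_1,u}-W_{j_1,s})\,dW_{j_2,u}\Bigr)_{j_1,j_2=1}^m
\]
over the intervals of the grid. For coefficients with bounded, Lipschitz continuous derivatives its $L_p$-error is at most $c/n$. We determine its rate when $\mu$ is only piecewise Lipschitz continuous, with jumps along a set $\Theta$, and $\sigma$ may be degenerate.

Systems of this kind were treated by Leobacher and Sz\"olgyenyi \cite{LS17}, who removed the jump of $\mu$ by a change of variables. For the Euler--Maruyama scheme the $L_p$-error rate $1/2$ is known if $d=1$, see \cite{MY20}. For general $d$ the known rate is $1/2-$, that is, every rate below $1/2$, see \cite{MRY25}. For $d=1$, M\"uller-Gronbach and Yaroslavtseva \cite{MY22} reached the rate $3/4$ with a transformed Milstein scheme, and Yaroslavtseva \cite{Ya22} reached the rate $1$ with an adaptive version of it. Lower bounds of order $n^{-3/4}$ for fixed grids are known for scalar equations, see \cite{El24,MY23} for additive and \cite{El25} for non-additive noise.

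The work closest to ours is that of Rauh\"ogger \cite{Ra25}, whose main theorem gives the rate $3/4-$ for a transformed Milstein scheme in every dimension. There $\Theta$ is a $C^5$-hypersurface of positive reach, the normalized jump of $\mu$ is a $C^4$-function, and $\mu$ and $\sigma$ have piecewise Lipschitz continuous derivatives. The method needs the inverse of the transformation, whose computation is reported in \cite{Ra25} to be infeasible even in simple examples. On the basis of simulations, it is conjectured in \cite[Section 5]{Ra25} that $\mil_n$ itself has the rate $3/4-$. An extension of \cite{Ya22} to systems is named as future work in \cite{MRY25,Ra25}.

We prove the conjecture with no loss in the exponent: for every $p\ge1$ there is $c>0$ such that for all $n\in\N$,
\begin{equation}\label{main}
\bigl(\EE\bigl[\|X-\mil_n\|_\infty^p\bigr]\bigr)^{1/p}\le\frac{c}{n^{3/4}},
\end{equation}
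see Theorem~\ref{upper}. Our assumptions are weaker than those of \cite{Ra25}. Neither $\mu$ nor its jump has to be differentiable, and $\Theta$ may be a finite union of intersecting $C^{1,1}$-hypersurfaces. The same theorem gives the rate $1/2$, in place of $1/2-$, for the Euler--Maruyama scheme. It also gives the rate $1$ for the Milstein scheme whenever $\mu$ is Lipschitz continuous and $\sigma$ has a bounded, Lipschitz continuous derivative, however degenerate $\sigma$ may be.

Theorem~\ref{lower} shows that \eqref{main} is sharp for each individual equation whose solution can reach a jump of the Stratonovich drift. In that case no method based on the values of $W$ and $J$ on a fixed grid does better. Theorem~\ref{adaptive} shows that a step size control yields the rate $1$ in every dimension. For this last result we keep a piecewise differentiability assumption on $\mu$, as in \cite{Ra25,Ya22}.

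Rates above $1/2$ for untransformed schemes and irregular drift are known for elliptic noise. For additive noise and discontinuous drift, the Euler--Maruyama scheme has the $L_2$-rate $3/4-$ if $d=1$, see \cite{NS21}, and the $L_p$-rate $1/2+1/(2\max(2,d,p))-$ in general, see \cite{DGL23}. The latter result allows jumps along arbitrary Lipschitz boundaries, which we do not cover. For $\alpha$-H\"older continuous drift and elliptic $\sigma\in C^3$, the Milstein scheme has the rate $(1+\alpha)/2-$, see \cite{GLL25}. For Lipschitz continuous, possibly time-dependent drift, a randomized Milstein scheme is studied in \cite{KW19}.

Our upper bounds rest on two estimates. The first, Proposition~\ref{stab}, bounds the distance between $X$ and any continuous adapted process by the amount by which that process fails to solve \eqref{SDE}. It takes the place of the transformation. Its proof uses a smoothed Tanaka formula whose smoothing scale is the current error. The use of local times to compare solutions is classical for $d=1$, see \cite{LG83}. The second estimate, Lemma~\ref{step}, turns the quadrature error of the drift into a martingale up to small terms. This is done with a corrector that solves a discrete Poisson equation with frozen diffusion coefficient. Such correctors go back to Gordin \cite{Go69}; see \cite{Ja98,NO11} for related results on discretized local and occupation times. Our corrector is an average of $\mu$ against one fixed signed measure, so that neither ellipticity nor derivatives of $\mu$ are needed.

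Reducing the step size near $\Theta$ is an idea from \cite{NSS19,Ya22}. The proof of the lower bound uses the coupling of noise from \cite{MY23} and, in the spirit of \cite{El25}, a reduction to single time steps.

Section~\ref{ErrEs} contains the assumptions and the three theorems, which are proven in Section~\ref{Proofs}. Examples follow in Section~\ref{Exmpl}. Section~\ref{Appendix} collects the known facts that we use.

\section{Error estimates for the Milstein scheme}\label{ErrEs}

We write $\|\cdot\|$ for the Euclidean and the Frobenius norm and $\|\cdot\|_\infty$ for the supremum norm on $[0,1]$. For $\Theta\subset\R^d$ let $d(x,\Theta)$ be the distance from $x$ to $\Theta$, with $d(x,\emptyset)=\infty$, and let $\Theta^\eps=\{x\in\R^d\colon d(x,\Theta)<\eps\}$.

Let $\Theta$ be closed and $\gamma\in[0,1]$. A function $f\colon\R^d\to\R^d$ belongs to $\CT$ if there are a bounded measurable function $\partial f\colon\R^d\to\R^{d\times d}$ and $L\in(0,\infty)$ such that
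\begin{equation}\label{taylor}
\|f(y)-f(x)-\partial f(x)(y-x)\|\le L\|y-x\|^{1+\gamma}\quad\text{if }\|y-x\|<d(x,\Theta).
\end{equation}
For $\gamma>0$ this forces $\partial f=f'$ on $\R^d\setminus\Theta$, while the values of $\partial f$ on $\Theta$ are arbitrary.

We assume that the following conditions hold for some $\gamma\in[0,1]$ and some set $\Theta=\Theta_1\cup\dots\cup\Theta_K$, where $K\in\N_0$ and the sets $\Theta_k\subset\R^d$ are closed and non-empty.
\begin{itemize}
\item[(H1)] $\sigma$ is Lipschitz continuous on $\R^d$ and bounded on $\Theta$. For each $k$ there is a $C^1$-function $g_k\colon\R^d\to\R$ with bounded, Lipschitz continuous derivative such that
\[
g_k=0\text{ on }\Theta_k\qquad\text{and}\qquad\inf_{x\in\Theta_k}\|g_k'(x)\sigma(x)\|>0.
\]
\item[(H2)] Either $\mu$ is Lipschitz continuous, or there are $\eps,L\in(0,\infty)$ such that $\mu$ is bounded on $\Theta^\eps$ and $\|\mu(y)-\mu(x)\|\le L\|y-x\|$ whenever $\|y-x\|<d(x,\Theta)$.
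\item[(H3)] $\sigma_1,\dots,\sigma_m\in\CT$.
\end{itemize}
We fix functions $\partial\sigma_j$ according to (H3).

\begin{Rem}\label{compare}
By Lemma~\ref{hyper}, conditions (A) and (B) of \cite{Ra25} imply (H1)--(H3) and $\mu\in\CT$, with $K=1$, $\gamma=1$ and the functions $\partial\sigma_j$ used there. Conditions (C) and (D) of \cite{Ra25} imply (H1)--(H3) with $\gamma=1$, where $\Theta$ is the set called $\Delta$ there. For $\gamma=0$, condition (H3) follows from (H1) with $\partial\sigma_j=0$. The scheme below is then the Euler--Maruyama scheme, and this case covers the setting of \cite{MRY25}.
\end{Rem}

Let $h\colon\R^d\to(0,1]$ be measurable with $\inf h>0$. The time-continuous Milstein scheme $Y$ with step size function $h$ is defined by $\tau_0=0$, $Y_0=x_0$, $\tau_{i+1}=\min(\tau_i+h(Y_{\tau_i}),1)$ and
\begin{equation}\label{scheme}
Y_t=Y_{\tau_i}+\mu(Y_{\tau_i})(t-\tau_i)+\sigma(Y_{\tau_i})(W_t-W_{\tau_i})+\sum_{j_1,j_2=1}^m(\partial\sigma_{j_2}\sigma_{j_1})(Y_{\tau_i})J_{j_1,j_2}(\tau_i,t)
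\end{equation}
for $t\in(\tau_i,\tau_{i+1}]$. The choice $h=1/n$ gives the equidistant scheme $\mil_n$.

\begin{Thm}\label{upper}
Assume (H1)--(H3). Then \eqref{SDE} has a unique strong solution $X$, and for every $p\in[1,\infty)$ there is $c\in(0,\infty)$ such that for all $n\in\N$,
\[
\bigl(\EE\bigl[\|X-\mil_n\|_\infty^p\bigr]\bigr)^{1/p}\le c\,n^{-\min(3/4,\,(1+\gamma)/2)}.
\]
In particular, \eqref{main} holds if $\gamma\ge1/2$. If $\Theta=\emptyset$, then the right hand side can be replaced by $c\,n^{-(1+\gamma)/2}$.
\end{Thm}

In view of Remark~\ref{compare}, this proves the conjecture of \cite{Ra25} and removes the loss in the exponent from both theorems of that paper.

We turn to optimality. We call $x^*\in\Theta_k$ a \emph{jump point} if the following three conditions hold. In a neighbourhood of $x^*$ the set $\Theta$ is contained in $\{g_k=0\}$. The functions $\mu$ and $\partial\sigma_j$ have limits $\mu^\pm$ and $S_j^\pm$ as $x\to x^*$ within $\{\pm g_k>0\}$. Finally,
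\begin{equation}\label{jump}
\beta:=\mu^+-\mu^--\frac12\sum_{j=1}^m(S_j^+-S_j^-)\sigma_j(x^*)\ne0.
\end{equation}
Thus $\beta$ is the jump of the drift of \eqref{SDE} in Stratonovich form. If $\sigma$ is $C^1$, it is the jump of $\mu$. Under (A) and (B) of \cite{Ra25} the first two conditions hold at every point of $\Theta$.

\begin{Thm}\label{lower}
Assume (H1)--(H3) with $\gamma\ge1/2$, and assume that for some $t^*\in[0,1)$ the support of the law of $X_{t^*}$ contains a jump point. Then there is $c\in(0,\infty)$ such that for all $n\in\N$, all $0=t_0<t_1<\dots<t_n=1$ and all measurable $\phi\colon(\R^m)^n\times(\R^{m\times m})^n\to\R^d$,
\[
\EE\bigl[\|X_1-\phi(W_{t_1},\dots,W_{t_n},J(t_0,t_1),\dots,J(t_{n-1},t_n))\|\bigr]\ge\frac{c}{n^{3/4}}.
\]
\end{Thm}

The support condition holds whenever $X$ visits the set of jump points before time $1$ with positive probability, because almost every path of $X$ lies in the support of the law of $X$.

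Adaptive grids overcome this lower bound. Let $\mil_n^{\rm ad}$ be the scheme \eqref{scheme} with the step size function
\begin{equation}\label{stepsize}
h_n(x)=\min\Bigl(\frac1n,\ \frac{(1+n\,d(x,\Theta))^{3/2}}{n^2}\Bigr),
\end{equation}
and let $\nu_n=\min\{i\colon\tau_i=1\}$ be its number of steps.

\begin{Thm}\label{adaptive}
Assume (H1)--(H3) and $\mu\in\CT$. For every $p\in[1,\infty)$ there is $c\in(0,\infty)$ such that for all $n\in\N$,
\[
\bigl(\EE\bigl[\|X-\mil_n^{\rm ad}\|_\infty^p\bigr]\bigr)^{1/p}\le c\,n^{-(1+\gamma)/2}\qquad\text{and}\qquad\bigl(\EE[\nu_n^p]\bigr)^{1/p}\le c\,n.
\]
In particular, under (A) and (B) of \cite{Ra25} the $L_p$-error rate is at least $1$ in terms of the average number of steps.
\end{Thm}

The rate $1$ cannot be improved in general, even for scalar equations with smooth coefficients, see \cite{MG04}.

\begin{Rem}
Suppose that $\partial\sigma_{j_1}\sigma_{j_2}=\partial\sigma_{j_2}\sigma_{j_1}$ on $\R^d\setminus\Theta$ for all $j_1,j_2$, and take $\partial\sigma_j=0$ on $\Theta$. Then only the matrix $J(s,t)+J(s,t)^\top=(W_t-W_s)(W_t-W_s)^\top-(t-s)I_m$ enters \eqref{scheme}. At their grid points both schemes then use point evaluations of $W$ only.
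\end{Rem}

\section{Proofs}\label{Proofs}

After some preparations we prove the stability estimate in Subsection~\ref{secstab}. Subsection~\ref{secocc} provides moment and occupation time estimates for the schemes, and the existence of $X$. A single step of the scheme is analysed in Subsection~\ref{secstep}. Summation over the steps gives Theorems~\ref{upper} and~\ref{adaptive} in Subsection~\ref{secupper}. Theorem~\ref{lower} is proven in Subsection~\ref{seclower}. Conditions (H1)--(H3) are assumed throughout.

\subsection{Notation}
Put $\varrho(x)=d(x,\Theta)$, $\wt{x}=1+\|x\|$ and $\|Z\|_{L_p}=(\EE\|Z\|^p)^{1/p}$. The letter $c$ denotes positive constants that may change from line to line. They may depend on the coefficients, the data in the assumptions, $x_0$ and the orders of the moments involved. They do not depend on $n$, on the variables $x,y,z,t$ or on the parameters $r,s,\delta,\eta$.

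An It\^o process with drift $b$ and diffusion $\Sigma$ is a process with $dZ_t=b_t\,dt+\Sigma_t\,dW_t$. The \emph{residual} of a continuous adapted process $Y$ is
\[
R_t=Y_t-Y_0-\int_0^t\mu(Y_s)\,ds-\int_0^t\sigma(Y_s)\,dW_s.
\]

\subsection{Properties of the coefficients}
After rescaling we may assume $\|g_k'\|\le1$, so that $|g_k|\le d(\cdot,\Theta_k)$. By (H1) and (H2) we can fix $\eps\in(0,1]$ and $\kappa>0$ with the following properties: $\|g_k'\sigma\|\ge\kappa$ on $\Theta_k^{2\eps}$ for all $k$, $\sigma$ is bounded on $\Theta^{2\eps}$, and $\mu$ is Lipschitz continuous or bounded on $\Theta^{2\eps}$. By mollifying indicator functions we obtain smooth $\chi_k\colon\R^d\to[0,1]$ with bounded derivatives that equal $1$ where $d(\cdot,\Theta_k)\le\eps$ and are supported in $\Theta_k^{2\eps}$.

\begin{Lem}\label{coeff}
The functions $\mu$ and $\sigma$ grow at most linearly, and for all $x,y\in\R^d$,
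\begin{align}
\|\mu(y)-\mu(x)\|&\le c\|y-x\|+c\one_{\{\varrho(x)\le\|y-x\|\}},\label{mu}\\
\|\sigma_j(y)-\sigma_j(x)-\partial\sigma_j(x)(y-x)\|&\le c\|y-x\|^{1+\gamma}+c\|y-x\|\one_{\{\varrho(x)\le\|y-x\|\}}.\label{sig}
\end{align}
If $\mu\in\CT$, then also
\begin{equation}\label{mu2}
\|\mu(y)-\mu(x)-\partial\mu(x)(y-x)\|\le c\|y-x\|^{1+\gamma}+c\wt{y-x}\one_{\{\varrho(x)\le\|y-x\|\}}.
\end{equation}
\end{Lem}

\begin{proof}
For the growth bound and \eqref{mu} we may assume that $\mu$ is not Lipschitz continuous. Then $\Theta\neq\emptyset$. Following the segment from $x$ towards a nearest point of $\Theta$, we get $\|\mu(x)\|\le c+L\varrho(x)$ from (H2). This gives linear growth. It also gives \eqref{mu} if $\varrho(x)\le\|y-x\|$, since then $\varrho(y)\le2\|y-x\|$. Otherwise \eqref{mu} is part of (H2).

The last two estimates follow from \eqref{taylor} if $\|y-x\|<\varrho(x)$. In the remaining case we use the boundedness of $\partial\sigma_j$ and $\partial\mu$, the Lipschitz continuity of $\sigma$, and \eqref{mu}.
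\end{proof}

\subsection{Stability of the equation}\label{secstab}
The following lemma bounds the time that an It\^o process spends in a neighbourhood of $\Theta$ of random width.

\begin{Lem}\label{key}
Let $Z$ be an $\R^d$-valued It\^o process with drift $b$ and diffusion $\Sigma$. Let $r$ be a $(0,1]$-valued process with $dr_t=\alpha_t\,dt+v_t\,dW_t+dA_t$, where $A$ is continuous, adapted and non-decreasing. Put
\[
F_t=\sum_{k=1}^K\chi_k(Z_t)\bigl(g_k(Z_t)^2+r_t^2\bigr)^{1/2}\in[0,3K]
\]
and
\[
V_t=\Bigl(\|b_t\|+\|\Sigma_t\|^2+|\alpha_t|+\frac{\|v_t\|^2+\|\Sigma_t-\sigma(Z_t)\|^2}{r_t}\Bigr)\one_{\{\varrho(Z_t)<2\eps\}}.
\]
Then there is a progressively measurable process $H$ with $\|H_t\|\le c(\|\Sigma_t\|+\|v_t\|)\one_{\{\varrho(Z_t)<2\eps\}}$ such that for all $t\in[0,1]$,
\[
\int_0^t\frac1{r_s}\one_{\{\varrho(Z_s)\le\min(3r_s,\eps)\}}\,ds\le c(F_t-F_0)+\int_0^tH_s\,dW_s+c\int_0^tV_s\,ds.
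\]
The constant $c$ does not depend on $Z$ or $r$.
\end{Lem}

\begin{proof}
Fix $k$ and write $g=g_k$, $\chi=\chi_k$, $G=g(Z)$ and $P=(G^2+r^2)^{1/2}$. By Lemma~\ref{ito}, $G$ is an It\^o process with diffusion $g'(Z)\Sigma$ and with drift bounded by $\|b\|+c\|\Sigma\|^2$. It\^o's formula gives
\[
dP=\frac{G\,dG+r\,dr}{P}+\frac{\|r\,g'(Z)\Sigma-Gv\|^2}{2P^3}\,dt.
\]
Let $Z\in\Theta_k^{2\eps}$. Then $r\le P\le3$. Using $\|a_1+a_2\|^2\ge\frac12\|a_1\|^2-\|a_2\|^2$ with $a_1=r(g'\sigma)(Z)$ and the Cauchy--Schwarz inequality, we obtain
\[
\frac{\|r\,g'(Z)\Sigma-Gv\|^2}{2P^3}\ge\frac{\kappa^2r^2}{4P^3}-\frac{\|\Sigma-\sigma(Z)\|^2+\|v\|^2}{2r}.
\]
Now apply the product rule to $\chi(Z)P$. The drift of $\chi(Z)$ is bounded by $c(\|b\|+\|\Sigma\|^2)$, and the density of the covariation of $\chi(Z)$ and $P$ is bounded by $c\|\Sigma\|(\|\Sigma\|+\|v\|)$. Both vanish unless $Z\in\Theta_k^{2\eps}$. The contribution of $dA$ is non-negative. Hence
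\[
d(\chi(Z)P)\ge\chi(Z)\frac{\kappa^2r^2}{4P^3}\,dt-cV\,dt+H^{(k)}dW,
\]
where $H^{(k)}$ satisfies the bound claimed for $H$. If $d(Z,\Theta_k)\le\min(3r,\eps)$, then $\chi(Z)=1$ and $P^2\le10r^2$, so that $\chi(Z)r^2/P^3\ge10^{-3/2}/r$. Summing over $k$ and integrating completes the proof.
\end{proof}

\begin{Prop}\label{stab}
Let $x,y\in\R^d$. Let $X$ be any solution of \eqref{SDE} with initial value $x$, and let $Y$ be a continuous adapted process with $Y_0=y$ and residual $R$. Then for every $p\ge1$,
\begin{equation}\label{stab1}
\bigl\|\|X-Y\|_\infty\bigr\|_{L_p}\le c\bigl(\|x-y\|+\bigl\|\|R\|_\infty\bigr\|_{L_{2p}}\bigr).
\end{equation}
If $R=0$, then moreover for all $t\in[0,1]$,
\begin{align}
\EE\|X_t-Y_t\|&\ge c^{-1}\|x-y\|,\label{stab2}\\
\|\EE[X_t-Y_t]-(x-y)\|&\le c\sqrt t\,\|x-y\|.\label{stab3}
\end{align}
The constants do not depend on $X$ or $Y$.
\end{Prop}

\begin{proof}
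Let $\eta>0$ and put
\[
\eta_t=\eta+\sup_{s\le t}\|R_s\|,\qquad\Delta=X-Y+R,\qquad D_t=(\|\Delta_t\|^2+\eta_t^2)^{1/2}.
\]
Then $\|X_t-Y_t\|\le2D_t$, and $\Delta$ is an It\^o process with drift $\mu(X)-\mu(Y)$ and diffusion $\sigma(X)-\sigma(Y)$. Put $I_t=0$ if $\mu$ is Lipschitz continuous and $I_t=D_t^{-1}\one_{\{\varrho(X_t)\le2D_t\}}$ otherwise. Let $N_t=\int_0^tI_s\,ds$. By \eqref{mu},
\begin{equation}\label{driftdiff}
\|\mu(X_t)-\mu(Y_t)\|\le cD_t(1+I_t).
\end{equation}
It\^o's formula therefore yields
\begin{equation}\label{dD}
dD_t=D_t(a_t\,dt+e_t\,dW_t)+\frac{\eta_t}{D_t}\,d\eta_t,\qquad|a_t|\le c(1+I_t),\quad\|e_t\|\le c.
\end{equation}

We claim that
\begin{equation}\label{Nbound}
\EE\exp(\lambda N_1)\le c(\lambda)\quad\text{for all }\lambda>0,\qquad\text{and}\qquad\|N_t\|_{L_2}\le c\sqrt t\quad\text{if }R=0.
\end{equation}
To prove this we may assume that $\mu$ is bounded on $\Theta^{2\eps}$. We apply Lemma~\ref{key} with $Z=X$ and $r=D/(1+D)$. By \eqref{dD} and $DI\le1$, the process $r$ has the required form with $|\alpha|\le c$ and $\|v\|\le cr$. Hence $V$ and $H$ are bounded by a constant.

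If $D_t\ge\eps/2$, then $I_t\le2/\eps$. If $D_t<\eps/2$, then $2D_t\le\min(3r_t,\eps)$ and $1/D_t\le1/r_t$. It follows that
\[
N_t\le c(F_t-F_0)+\int_0^tH_s\,dW_s+ct.
\]
Since $F$ and $H$ are bounded, the first part of \eqref{Nbound} follows. If $R=0$, then $(\chi_kg_k)(X)$ and $\chi_k(X)r$ are It\^o processes with bounded coefficients. As $F$ is the sum over $k$ of the Euclidean norms of these pairs, we get $\|F_t-F_0\|_{L_2}\le c\sqrt t$. This gives the second part.

Put $\ell_t=\int_0^t(a_s-\frac12\|e_s\|^2)\,ds+\int_0^te_s\,dW_s$ and $\Lambda=\|\ell\|_\infty$. By \eqref{dD} and \eqref{Nbound}, $\EE\exp(\lambda\Lambda)\le c(\lambda)$ for all $\lambda>0$. Furthermore $d(D_t\exp(-\ell_t))=\exp(-\ell_t)(\eta_t/D_t)\,d\eta_t$ and $0\le\eta_t/D_t\le1$. Therefore
\begin{equation}\label{twosided}
\exp(-\Lambda)D_0\le D_t\le\exp(2\Lambda)(D_0+\eta_1).
\end{equation}
Note that $\|x-y\|\le D_0\le\|x-y\|+\eta$. Letting $\eta\downarrow0$, we obtain \eqref{stab1} from the upper bound in \eqref{twosided} and the Cauchy--Schwarz inequality. In the same way \eqref{stab2} follows from the lower bound and Jensen's inequality. Finally, if $R=0$, then by \eqref{driftdiff}, \eqref{Nbound} and \eqref{twosided} the left hand side of \eqref{stab3} is at most
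\[
c\,\EE\bigl[\|D\|_\infty(t+N_t)\bigr]\le c\sqrt t\,(\|x-y\|+\eta).\qedhere
\]
\end{proof}

\subsection{Moment estimates and occupation time estimates}\label{secocc}
In this subsection $Y$ is either $\mil_n$ or $\mil_n^{\rm ad}$, with step size function $h$ and grid $(\tau_i)$. There are at most $n^2$ steps. The step length $\delta_i=\tau_{i+1}-\tau_i\le h(Y_{\tau_i})\le1/n$ is $\F_{\tau_i}$-measurable. Sums over $i$ extend over the indices with $\delta_i>0$. We write $\EE_i=\EE[\,\cdot\,|\F_{\tau_i}]$, and $\underline t=\tau_i$ for $t\in[\tau_i,\tau_{i+1})$. Then $Y$ is an It\^o process with drift $\mu(Y_{\underline t})$ and with diffusion $\Sigma_t$ whose $j$-th column is
\[
\sigma_j(Y_{\underline t})+(\partial\sigma_j\,\sigma)(Y_{\underline t})(W_t-W_{\underline t}).
\]
A single step started at $x$ is denoted by
\[
Y^x_t=x+\mu(x)t+\sigma(x)W_t+\sum_{j_1,j_2=1}^m(\partial\sigma_{j_2}\sigma_{j_1})(x)J_{j_1,j_2}(0,t).
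\]
By the strong Markov property of $W$, conditionally on $\F_{\tau_i}$ the $i$-th step is a copy of $(Y^x_t)_{t\le\delta}$ with $x=Y_{\tau_i}$ and $\delta=\delta_i$.

\begin{Lem}\label{moments}
Let $q\ge2$. If $U$ is $Y^x$ or a solution of \eqref{SDE} with initial value $x$, then
\begin{equation}\label{mom1}
\|U_t-x\|_{L_q}\le c\wt x\sqrt t,\qquad\|U_t-x-\sigma(x)W_t\|_{L_q}\le c\wt x\,t.
\end{equation}
Moreover, for all $t\in[0,1)$,
\begin{equation}\label{mom2}
\bigl\|\|Y\|_\infty\bigr\|_{L_q}\le c,\qquad\|Y_t-Y_{\underline t}\|_{L_q}+\|\Sigma_t-\sigma(Y_t)\|_{L_q}\le c\,n^{-1/2}.
\end{equation}
\end{Lem}

\begin{proof}
For $Y^x$, \eqref{mom1} follows from linear growth and Brownian scaling. For a solution it follows from linear growth, the Lipschitz continuity of $\sigma$, the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma.

By induction over the steps, $\|Y\|_\infty$ has finite moments for each $n$. Since $\{\tau_i\le t<\tau_{i+1}\}\in\F_{\tau_i}$, conditioning gives
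\[
\|Y_t-Y_{\underline t}\|_{L_q}+\|\Sigma_t-\sigma(Y_{\underline t})\|_{L_q}\le c\,n^{-1/2}\|\wt{Y_{\underline t}}\|_{L_q}.
\]
In particular $\|\Sigma_t\|_{L_q}\le c\|\wt{Y_{\underline t}}\|_{L_q}$. The BDG inequality and Gronwall's lemma now yield the first bound in \eqref{mom2}, and the second follows.
\end{proof}

\begin{Lem}\label{occ}
Let $q\ge2$ and $r\ge1/n$. Then
\begin{equation}\label{occ1}
\Bigl\|\int_0^1\one_{\{\varrho(Y_t)\le r\}}\,dt\Bigr\|_{L_q}\le c\,r.
\end{equation}
If in addition $\sqrt{h}\le r+\varrho$ on $\R^d$, then
\begin{equation}\label{occ2}
\Bigl\|\sum_i\delta_i\bigl(1+\varrho(Y_{\tau_i})/r\bigr)^{-3/2}\Bigr\|_{L_q}\le c\,r.
\end{equation}
\end{Lem}

\begin{proof}
We may assume $\Theta\ne\emptyset$, and for \eqref{occ1} also $r\le\eps$. Lemma~\ref{key} with $Z=Y$ and constant $r$ bounds the integral in \eqref{occ1} by
\[
c\,r\Bigl(1+\Bigl|\int_0^1H_t\,dW_t\Bigr|+\int_0^1\bigl(\|\mu(Y_{\underline t})\|+\|\Sigma_t\|^2\bigr)dt\Bigr)+c\int_0^1\|\Sigma_t-\sigma(Y_t)\|^2dt,
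\]
where $\|H\|\le c\|\Sigma\|$. By \eqref{mom2} the $L_q$-norm of this expression is at most $c(r+1/n)$, which proves \eqref{occ1}.

Put $\psi=(1+\varrho/r)^{-3/2}$. Since $\psi\le\sum_{l\ge0}2^{-3(l-1)/2}\one_{\{\varrho\le2^lr\}}$, the estimate \eqref{occ1} gives $\|\int_0^1\psi(Y_t)\,dt\|_{L_{2q}}\le cr$. Next,
\[
\psi(y)\ge\psi(x)\Bigl(1+\frac{\|y-x\|}{r+\varrho(x)}\Bigr)^{-3/2}.
\]
For $t\le h(x)$, Jensen's inequality, \eqref{mom1} and the assumption on $h$ thus yield $\EE\psi(Y^x_t)\ge c^{-1}\wt x^{-3/2}\psi(x)$. Consequently
\[
\sum_i\delta_i\psi(Y_{\tau_i})\le c(1+\|Y\|_\infty)^{3/2}\sum_i\EE_i\int_{\tau_i}^{\tau_{i+1}}\psi(Y_t)\,dt.
\]
Now \eqref{occ2} follows from the Cauchy--Schwarz inequality, \eqref{mom2} and Lemma~\ref{burk}(i).
\end{proof}

\begin{Lem}\label{exist}
For every initial value $x$, the SDE \eqref{SDE} has a unique strong solution $X^x$.
\end{Lem}

\begin{proof}
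Pathwise uniqueness follows from \eqref{stab1}. By the Yamada--Watanabe theorem it suffices to solve the martingale problem for $\mathcal Lf=f'\mu+\frac12\operatorname{tr}(f''\sigma\sigma^\top)$, $f\in C_c^\infty(\R^d)$, see \cite[Sections 5.3 and 5.4]{KS91}.

Take $x_0=x$ and $Y=\mil_n$. By \eqref{mom2} and the BDG inequality, $\EE\|Y_t-Y_s\|^4\le c|t-s|^2$. Hence a subsequence of the laws of $\mil_n$ converges weakly to a law $Q$ on $C([0,1];\R^d)$. By \eqref{occ1}, the portmanteau theorem and Fatou's lemma, $\int_0^1Q(\{y\colon\varrho(y_t)<r\})\,dt\le cr$ for every $r>0$. So $Q$-almost every path spends zero time in $\Theta$. Since $\mathcal Lf$ is bounded, and continuous off $\Theta$, the bounded functional
\[
M^f_t(y)=f(y_t)-f(y_0)-\int_0^t\mathcal Lf(y_s)\,ds
\]
is continuous at $Q$-almost every $y$.

By It\^o's formula, $M^f(Y)$ differs from a martingale by a process whose $L_1$-norm is at most
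\[
c\int_0^1\EE\bigl[\|\mu(Y_s)-\mu(Y_{\underline s})\|+\|\Sigma_s\Sigma_s^\top-(\sigma\sigma^\top)(Y_s)\|\bigr]ds.
\]
This tends to zero by \eqref{mu}, \eqref{mom2} and \eqref{occ1} with $r=n^{-1/4}$. Thus $M^f$ is a $Q$-martingale.
\end{proof}

Given weak existence and pathwise uniqueness for all deterministic initial values, there is a single measurable map that expresses every solution in terms of its initial value and the driving Brownian motion, see \cite{Ka96}. We use the resulting flow and Markov properties without further comment.

\subsection{Analysis of one step}\label{secstep}
Let $\Gamma_s$ be the law of $W_s$. In particular, $\Gamma_0$ is the Dirac measure at $0$.

\begin{Lem}\label{measure}
There is a finite signed measure $M$ on $\R^m$ whose total variation has finite moments of all orders and which satisfies
\begin{equation}\label{poisson}
M*\Gamma_1-M=\int_0^1\Gamma_s\,ds-\Gamma_0.
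\end{equation}
\end{Lem}

\begin{proof}
The function $a(\lambda)=(1-e^{-\lambda})^{-1}-\lambda^{-1}$ has a removable singularity at $0$. It is bounded on $[0,\infty)$, and so is each of its derivatives. Write $\lambda=\|\xi\|^2/2$. Then $\xi\mapsto e^{-\lambda}a(\lambda)$ is an even real Schwartz function on $\R^m$, hence the Fourier transform of a real Schwartz function $f$. Put $M=\Gamma_0-\int_0^1\Gamma_s\,ds+f(z)\,dz$.

The Fourier transform of $\Gamma_0-\int_0^1\Gamma_s\,ds$ is $1-(1-e^{-\lambda})/\lambda=(1-e^{-\lambda})a(\lambda)$. Hence $M$ has the Fourier transform $a(\lambda)$, and both sides of \eqref{poisson} have the Fourier transform $(e^{-\lambda}-1)a(\lambda)$.
\end{proof}

For $\delta\in(0,1]$ we define a corrector $u_\delta$ and a weight $w_\delta$ by
\[
u_\delta(x)=\delta\int\mu\bigl(x+\sqrt\delta\,\sigma(x)z\bigr)\,M(dz),\qquad w_\delta(x)=\bigl(1+\varrho(x)/\sqrt\delta\bigr)^{-6}.
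\]
Then $\|u_\delta(x)\|\le c\,\delta\wt x$, and $w_\delta=0$ if $\Theta=\emptyset$. For every $a\ge0$,
\begin{equation}\label{weight}
\one_{\{\varrho(x)\le a\}}\le(1+a/\sqrt\delta)^6\,w_\delta(x).
\end{equation}

\begin{Lem}\label{step}
Let $R^x$ be the residual of $Y^x$ and let $q\ge2$. For all $x\in\R^d$ and $\delta\in(0,1]$,
\begin{align}
\EE\sup_{t\le\delta}\|R^x_t\|^q+\EE\|u_\delta(Y^x_\delta)-u_\delta(x)\|^q&\le c\wt x^c\,\delta^q\bigl(\delta^{\gamma q/2}+w_\delta(x)\bigr),\label{step1}\\
\bigl\|\EE\bigl[R^x_\delta+u_\delta(Y^x_\delta)-u_\delta(x)\bigr]\bigr\|&\le c\wt x^c\,\delta\bigl(\delta+\delta^{1/4}w_\delta(x)\bigr).\label{step2}
\end{align}
If $\mu\in\CT$, then also
\begin{equation}\label{step3}
\|\EE R^x_\delta\|\le c\wt x^c\,\delta\bigl(\delta^{(1+\gamma)/2}+w_\delta(x)\bigr).
\end{equation}
\end{Lem}

\begin{proof}
For $t\in[0,\delta]$ and $z\in\R^m$ put $b=\wt x\wt z$ and
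\[
Y_{t,z}=Y^x_t+\sqrt\delta\,\sigma(Y^x_t)z,\qquad Z_{t,z}=x+\sigma(x)W_t+\sqrt\delta\,\sigma(x)z.
\]
By \eqref{mom1}, for every $p\ge1$,
\begin{equation}\label{YZ}
\|Y_{t,z}-x\|_{L_p}+\|Z_{t,z}-x\|_{L_p}\le c\,b\sqrt\delta,\qquad\|Y_{t,z}-Z_{t,z}\|_{L_p}\le c\,b\,\delta.
\end{equation}
We have
\begin{align}
R^x_t&=-\int_0^t(\mu(Y_{s,0})-\mu(x))\,ds-\int_0^te_s\,dW_s,\label{Rx}\\
u_\delta(Y^x_\delta)-u_\delta(x)&=\delta\int\bigl(\mu(Y_{\delta,z})-\mu(Y_{0,z})\bigr)M(dz),\label{du}
\end{align}
where the $j$-th column of $e_s$ is
\[
\bigl[\sigma_j(Y_{s,0})-\sigma_j(x)-\partial\sigma_j(x)(Y_{s,0}-x)\bigr]+\partial\sigma_j(x)(Y_{s,0}-Z_{s,0}).
\]
From \eqref{mu}, \eqref{sig}, \eqref{weight} and \eqref{YZ} we get
\begin{align*}
\EE\|\mu(Y_{t,z})-\mu(x)\|^q&\le c\,b^{q+6}\bigl(\delta^{q/2}+w_\delta(x)\bigr),\\
\EE\|e_t\|^q&\le c\wt x^c\,\delta^{q/2}\bigl(\delta^{\gamma q/2}+w_\delta(x)\bigr).
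\end{align*}
Together with \eqref{Rx}, \eqref{du} and the inequalities of Jensen and BDG, this proves \eqref{step1}. The estimate \eqref{step3} follows from \eqref{Rx}, \eqref{mu2}, \eqref{weight}, \eqref{YZ} and the identity $\EE[Y_{t,0}-x]=\mu(x)t$.

It remains to prove \eqref{step2}. We integrate $z\mapsto\delta\mu(x+\sqrt\delta\sigma(x)z)$ against both sides of \eqref{poisson}. By Brownian scaling,
\[
\delta\int\EE\mu(Z_{\delta,z})\,M(dz)-u_\delta(x)=\int_0^\delta\bigl(\EE\mu(Z_{t,0})-\mu(x)\bigr)dt.
\]
Therefore the expectation in \eqref{step2} equals
\begin{equation}\label{cancel}
\delta\int\EE\bigl[\mu(Y_{\delta,z})-\mu(Z_{\delta,z})\bigr]M(dz)-\int_0^\delta\EE\bigl[\mu(Y_{t,0})-\mu(Z_{t,0})\bigr]dt.
\end{equation}
Fix $t\in(0,\delta]$ and $z$, and let $E_k=\{d(Z_{t,z},\Theta_k)\le\|Y_{t,z}-Z_{t,z}\|\}$. By \eqref{mu} and \eqref{YZ},
\begin{equation}\label{muYZ}
\EE\|\mu(Y_{t,z})-\mu(Z_{t,z})\|\le c\,b\,\delta+c\sum_{k=1}^K\PP(E_k).
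\end{equation}
We bound $\PP(E_k)$ in two ways. First, on $E_k$ we have $d(x,\Theta_k)\le\|Z_{t,z}-x\|+\|Y_{t,z}-Z_{t,z}\|$. By Markov's inequality,
\begin{equation}\label{E1}
\PP(E_k)\le c\,b^{18}\bigl(1+d(x,\Theta_k)/\sqrt\delta\bigr)^{-18}\le c\,b^{18}w_\delta(x)^3.
\end{equation}
Second, we claim that
\begin{equation}\label{E2}
\PP(E_k)\le c\,b^{18}\delta^{3/8}(\delta/t)^{1/2}.
\end{equation}
If $d(x,\Theta_k)\ge\eps$, this follows from the first inequality in \eqref{E1}. Otherwise $G=g_k(x)+g_k'(x)(Z_{t,z}-x)$ is Gaussian with variance at least $\kappa^2t$. On $E_k$ we have $|g_k(Z_{t,z})|\le\|Y_{t,z}-Z_{t,z}\|$, and therefore
\[
|G|\le T:=\|Y_{t,z}-Z_{t,z}\|+c\|Z_{t,z}-x\|^2,\qquad\text{where }\|T\|_{L_3}\le c\,b^2\delta.
\]
Hence $\PP(E_k)\le\PP(|G|\le\delta^{7/8})+\PP(T>\delta^{7/8})\le c\,\delta^{7/8}t^{-1/2}+c\,b^6\delta^{3/8}$, which proves \eqref{E2}.

Raising \eqref{E1} to the power $1/3$ and \eqref{E2} to the power $2/3$ and multiplying, we get
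\[
\PP(E_k)\le c\,b^{18}\delta^{1/4}(\delta/t)^{1/3}w_\delta(x).
\]
We insert this into \eqref{muYZ} and then into \eqref{cancel}. Since $\int_0^\delta(\delta/t)^{1/3}dt=3\delta/2$ and $|M|$ has all moments, \eqref{step2} follows.
\end{proof}

\subsection{Proof of Theorems~\ref{upper} and~\ref{adaptive}}\label{secupper}
Existence and uniqueness were shown in Lemma~\ref{exist}. Let $Y$ be one of the two schemes and let $R$ be its residual. By \eqref{stab1} it suffices to prove the claimed error bounds for $\|\|R\|_\infty\|_{L_p}$, for every $p\ge2$.

Put $\mathcal S=\sum_i\delta_iw_{\delta_i}(Y_{\tau_i})$. Let $\theta=1/2$ if $Y=\mil_n$ and $\theta=1$ if $Y=\mil_n^{\rm ad}$. We first show that for every $q\ge1$,
\begin{equation}\label{S}
\|\mathcal S\|_{L_q}\le c\,n^{-\theta}.
\end{equation}
For $\mil_n$ this follows from \eqref{occ2} with $r=n^{-1/2}$. For $\mil_n^{\rm ad}$ we have $\sqrt{h_n}\le n^{-1}(1+n\varrho)^{3/4}\le n^{-1}+\varrho$, so that \eqref{occ2} applies with $r=1/n$. Moreover $1+\varrho/\sqrt{h_n}\ge(1+n\varrho)^{1/4}$, and hence $w_{\delta_i}(Y_{\tau_i})\le(1+n\varrho(Y_{\tau_i}))^{-3/2}$. This gives \eqref{S}. The same instance of \eqref{occ2} proves the bound on the number of steps in Theorem~\ref{adaptive}, because
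\[
\nu_n\le1+\sum_i\frac{\delta_i}{h_n(Y_{\tau_i})}\le1+n+n^2\sum_i\delta_i(1+n\varrho(Y_{\tau_i}))^{-3/2}.
\]

Let $u=u_{1/n}$ if $Y=\mil_n$ and $u=0$ if $Y=\mil_n^{\rm ad}$. Put
\begin{align*}
\zeta_i&=R_{\tau_{i+1}}-R_{\tau_i}+u(Y_{\tau_{i+1}})-u(Y_{\tau_i}),\\
\zeta_i^*&=\sup_{t\in[\tau_i,\tau_{i+1}]}\|R_t-R_{\tau_i}\|+\|u(Y_{\tau_{i+1}})-u(Y_{\tau_i})\|.
\end{align*}
The terms with $u$ telescope, so that
\[
\|R\|_\infty\le\max_l\Bigl\|\sum_{i<l}\zeta_i\Bigr\|+\max_i\zeta_i^*+\frac cn(1+\|Y\|_\infty).
\]
Lemma~\ref{burk}(ii), applied to the martingale differences $\zeta_i-\EE_i\zeta_i$, now yields
\begin{equation}\label{rosenthal}
\bigl\|\|R\|_\infty\bigr\|_{L_p}\le\frac cn+\Bigl\|\sum_i\|\EE_i\zeta_i\|\Bigr\|_{L_p}+c\sum_{q\in\{2,p\}}\Bigl\|\sum_i\EE_i(\zeta_i^*)^q\Bigr\|_{L_{p/q}}^{1/q}.
\end{equation}

Let $\Xi$ denote a random variable of the form $c(1+\|Y\|_\infty)^c$. Its moments are bounded uniformly in $n$. By \eqref{step1} and $\sum_i\delta_i=1$,
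\[
\sum_i\EE_i(\zeta_i^*)^q\le\Xi\,n^{1-q}\bigl(n^{-\gamma q/2}+\mathcal S\bigr).
\]
By \eqref{S} and $q\ge2$, each term of the last sum in \eqref{rosenthal} is therefore at most
\[
c\,n^{-1+1/q}\bigl(n^{-\gamma/2}+n^{-\theta/q}\bigr)\le c\bigl(n^{-(1+\gamma)/2}+n^{-(1+\theta)/2}\bigr).
\]
Finally, \eqref{step2} and \eqref{step3}, respectively, give
\[
\sum_i\|\EE_i\zeta_i\|\le\begin{cases}\Xi\,(n^{-1}+n^{-1/4}\mathcal S),&\text{if }Y=\mil_n,\\ \Xi\,(n^{-(1+\gamma)/2}+\mathcal S),&\text{if }Y=\mil_n^{\rm ad}.\end{cases}
\]
Using \eqref{S} once more, we obtain in both cases
\[
\bigl\|\|R\|_\infty\bigr\|_{L_p}\le c\bigl(n^{-(1+\gamma)/2}+n^{-(1+\theta)/2}\bigr).
\]
If $\Theta=\emptyset$, then $\mathcal S=0$ and the second term is absent. This proves both theorems.\qed

\subsection{Proof of Theorem~\ref{lower}}\label{seclower}
Let $x^*\in\Theta_k$ be a jump point in the support of the law of $X_{t^*}$, and write $g=g_k$. Constants may now also depend on $x^*$ and $t^*$. Let $\I_\delta$ be the completed $\sigma$-algebra generated by $W_\delta$ and $J(0,\delta)$. Put
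\[
\mathcal E(x,\delta)=\bigl\|X^x_\delta-\EE[X^x_\delta|\I_\delta]\bigr\|_{L_2},\qquad\mathcal A_{r,\delta}=\{x\in\R^d\colon\|x-x^*\|\le r,\ |g(x)|\le\sqrt\delta\}.
\]
We first show that a step of length $\delta$ started in $\mathcal A_{r,\delta}$ causes an unavoidable error of order $\delta$. We then show that $X_t$ lies in this set with probability at least of order $\sqrt\delta$.

\begin{Lem}\label{local}
There are $r_0\in(0,\eps]$ and $c>0$ such that $\mathcal E(x,\delta)\ge\delta/c$ for all sufficiently small $\delta$ and all $x\in\mathcal A_{r_0,\delta}$.
\end{Lem}

\begin{proof}
Suppose not. Then there are $x_l\to x^*$ and $\delta_l\to0$ such that $\mathcal E(x_l,\delta_l)/\delta_l\to0$ and $g(x_l)/\sqrt{\delta_l}\to y$ for some $y\in[-1,1]$. Put $a=g'(x^*)\sigma(x^*)\in\R^{1\times m}$, which is non-zero by (H1).

\emph{Step 1: rescaling.} We have $g(x_l+\sqrt{\delta_l}v)/\sqrt{\delta_l}\to y+g'(x^*)v$ locally uniformly in $v\in\R^d$. The functions
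\[
\sigma_{j,l}(v)=\bigl(\sigma_j(x_l+\sqrt{\delta_l}v)-\sigma_j(x_l)\bigr)/\sqrt{\delta_l}
\]
are uniformly Lipschitz continuous and vanish at $0$. Their derivatives converge pointwise to $S_j^\pm$ on the half-spaces $\{\pm(y+g'(x^*)v)>0\}$. Along a subsequence, $\sigma_{j,l}$ therefore converges locally uniformly to a continuous function $\bar\sigma_j$ that is affine with derivative $S_j^\pm$ on these half-spaces. Continuity across the separating hyperplane forces $S_j^+-S_j^-=\pi_jg'(x^*)$ for some $\pi_j\in\R^d$, and
\[
\bar\sigma_j(v)=S_j^-v+\pi_j\bigl((y+g'(x^*)v)_+-y_+\bigr).
\]

Put $W^l_t=W_{\delta_lt}/\sqrt{\delta_l}$ and $V^l_t=(X^{x_l}_{\delta_lt}-x_l)/\sqrt{\delta_l}$. Then
\[
\frac{X^{x_l}_{\delta_l}-x_l-\sigma(x_l)W_{\delta_l}}{\delta_l}=\int_0^1\mu(x_l+\sqrt{\delta_l}V^l_t)\,dt+\sum_{j=1}^m\int_0^1\sigma_{j,l}(V^l_t)\,dW^l_{j,t}.
\]
By \eqref{mom1}, $V^l_t-\sigma(x^*)W^l_t\to0$ in every $L_q$. For $t>0$ the law of $y+aW^l_t$ has no atoms and does not depend on $l$, and all integrands are bounded in $L_4$. Hence the right hand side differs from $T(W^l)$ by a term that tends to $0$ in $L_2$, where
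\[
T(W)=\mu^-+(\mu^+-\mu^-)A+\sum_{j=1}^m\int_0^1\bar\sigma_j(\sigma(x^*)W_t)\,dW_{j,t},\qquad A=\int_0^1\one_{\{y+aW_t>0\}}\,dt.
\]
By scaling, the $L_2$-distance from $T(W^l)$ to $L_2(\I_{\delta_l})$ equals the distance from $T(W)$ to $L_2(\I_1)$. By assumption it tends to zero. Thus $T(W)$ is $\I_1$-measurable.

\emph{Step 2: $A$ is $\I_1$-measurable.} Decompose $W=\|a\|^{-1}a^\top B+W^\perp$, where $B=aW/\|a\|$ is a scalar Brownian motion independent of $W^\perp$. Let $\Pi$ be the matrix with columns $\pi_j$. The It\^o--Tanaka formula gives
\[
\|a\|\int_0^1(y+aW_t)_+\,dB_t=\tfrac12(y+aW_1)_+^2-\tfrac12y_+^2-\tfrac12\|a\|^2A.
\]
Furthermore $\Pi a^\top=\sum_j(S_j^+-S_j^-)\sigma_j(x^*)$. After removing $\I_1$-measurable terms from $T(W)$, we see that
\[
\beta A+\Pi\int_0^1(y+aW_t)_+\,dW^\perp_t
\]
is $\I_1$-measurable, with $\beta$ from \eqref{jump}. The same holds for the Brownian motion obtained by replacing $W^\perp$ by $-W^\perp$. This orthogonal change of coordinates preserves $\I_1$ and $A$, and it reverses the sign of the last integral. Adding the two expressions and using $\beta\ne0$ shows that $A$ is $\I_1$-measurable.

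\emph{Step 3: a contradiction.} By integration by parts, $W_1$ and $J(0,1)$ are functions of the path $W^\perp$, of $B_1$ and of $\int_0^1W^\perp_t\,dB_t$. We condition on $W^\perp$. It follows that for some continuous path $w\colon[0,1]\to\R^m$, the variable $A=A(B)$ is almost surely a function of $B_1$ and $\int_0^1w_t\,dB_t$.

Choose $f\in L_2[0,1]\setminus\{0\}$ orthogonal to the constants and to the components of $w$, and put $\bar f(t)=\int_0^tf(s)\,ds$. By the Cameron--Martin theorem, almost surely $A(B+\lambda\bar f)=A(B)$ for all $\lambda\in\N$. Letting $\lambda\to\infty$ we obtain
\[
\int_{\{\bar f\ne0\}}\one_{\{y+\|a\|B_t>0\}}\,dt=\int_{\{\bar f>0\}}dt\qquad\text{almost surely.}
\]
However, the set $\{\bar f\ne0\}$ has positive measure, and the indicators at any two positive times have strictly positive covariance. So the left hand side has positive variance, which is a contradiction.
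\end{proof}

In the next proof the coefficients are frozen over a short time interval, as in \cite{FP10}, and this is repeated on all dyadic scales. Put $\mathbb D=\{2^{-l}\colon l\in\N\}$.

\begin{Lem}\label{smallball}
There are an interval $\mathcal T\subset(0,1)$ of positive length and $c>0$ such that $\PP(X_t\in\mathcal A_{r_0,\delta})\ge\sqrt\delta/c$ for all $t\in\mathcal T$ and all sufficiently small $\delta\in\mathbb D$.
\end{Lem}

\begin{proof}
Let $\mathcal B_s$ be the closed ball with centre $x^*$ and radius $r_0-6s^{1/4}$, for small $s\ge0$. On $\mathcal B_0$ the function $a=\|g'\sigma\|$ is bounded, Lipschitz continuous and at least $\kappa$. Put $P_tf(x)=\EE f(X^x_t)$ and
\[
\Psi_s(x)=s^{-1/2}\exp\Bigl(-\frac{g(x)^2}{2s\,a(x)^2}\Bigr)\quad\text{for }x\in\mathcal B_s,\qquad\Psi_s(x)=0\quad\text{otherwise.}
\]
We claim that for all sufficiently small $s>0$, on all of $\R^d$,
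\begin{align}
P_s\Psi_s&\ge(1-cs^{1/8})\Psi_{2s}-cs,\label{sb1}\\
P_s\one_{\mathcal A_{r_0,s}}&\ge c^{-1}\sqrt s\,\Psi_s-cs^2.\label{sb2}
\end{align}
Let $x\in\mathcal B_0$ and $G=g(x)+g'(x)\sigma(x)W_s$. Then $G$ is Gaussian with mean $g(x)$ and variance $s\,a(x)^2$. By \eqref{mom1} and Taylor's formula, $\|g(X^x_s)-G\|_{L_q}\le cs$ for every $q$. Hence the event
\[
E=\{\|X^x_s-x\|\le s^{1/4},\ |g(X^x_s)-G|\le s^{3/4}\}
\]
satisfies $\PP(E^c)\le cs^2$.

For \eqref{sb1} we may assume $x\in\mathcal B_{2s}$. On $E$ we then have $X^x_s\in\mathcal B_s$, because $6\cdot2^{1/4}>7$. On $E$ we also have $g(X^x_s)^2\le(1+s^{1/4})G^2+(1+s^{-1/4})s^{3/2}$. With $\xi=G^2/(2s\,a(x)^2)$ it follows that on $E$,
\[
\sqrt s\,\Psi_s(X^x_s)\ge\exp\bigl(-(1+cs^{1/4})\xi-cs^{1/4}\bigr)\ge(1-2cs^{1/8})e^{-\xi}-\exp(-s^{-1/8}).
\]
The last inequality is checked separately for $\xi\le s^{-1/8}$ and $\xi>s^{-1/8}$. A Gaussian integration gives $\EE e^{-\xi}=\sqrt s\,\Psi_{2s}(x)$, and \eqref{sb1} follows.

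For \eqref{sb2} we may assume $x\in\mathcal B_s$. On $E\cap\{|G|\le\sqrt s/2\}$ we then have $X^x_s\in\mathcal A_{r_0,s}$. The standard normal density $\varphi$ satisfies $\varphi(y+v)+\varphi(y-v)\ge2\varphi(y)e^{-v^2/2}$. Therefore $\PP(|G|\le\sqrt s/2)\ge c^{-1}\sqrt s\,\Psi_s(x)$, which proves \eqref{sb2}.

Let $s_0\in\mathbb D$ be small and let $\delta\in\mathbb D$ with $\delta<s_0$. We apply \eqref{sb1} with $s=\delta,2\delta,\dots,s_0/2$. Since the errors form geometric series, we get
\[
P_{s_0-\delta}\Psi_\delta\ge\tfrac12\Psi_{s_0}-cs_0.
\]
Note that $\Psi_{s_0}(x^*)=s_0^{-1/2}$. So we can fix $s_0<(1-t^*)/2$ and an open neighbourhood $U$ of $x^*$ on which the right hand side is at least $1$. By \eqref{sb2}, $P_{s_0}\one_{\mathcal A_{r_0,\delta}}\ge c^{-1}\sqrt\delta-c\delta^2$ on $U$.

Since $\PP(X_{t^*}\in U)>0$ and $X$ is continuous, $\PP(X_t\in U)$ is bounded away from zero for $t\in[t^*,t^*+s_1]$, for some $s_1\in(0,s_0)$. By the Markov property the lemma holds with $\mathcal T=[t^*+s_0,t^*+s_0+s_1]$.
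\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $\mathfrak m_t(x)=\EE X^x_t$. By \eqref{stab3} we can fix dyadic rationals $T_0<T$ in $\mathcal T$ such that
\begin{equation}\label{expand}
\|\mathfrak m_t(x)-\mathfrak m_t(y)\|\ge\tfrac12\|x-y\|\qquad\text{for all }x,y\in\R^d\text{ and }t\le T-T_0.
\end{equation}
Let $n$, the points $t_1,\dots,t_n$ and $\phi$ be given, and denote the resulting approximation of $X_1$ by $V$. Let $\delta$ be the largest element of $\mathbb D$ such that $2n\delta\le T-T_0$, both $T_0$ and $T$ are multiples of $\delta$, and Lemmas~\ref{local} and~\ref{smallball} apply. Then $1/(cn)\le\delta\le1/n$.

Call an index $i$ \emph{free} if $[i\delta,(i+1)\delta]$ lies in $[T_0,T]$ and has none of $t_1,\dots,t_n$ in its interior. There are at least $n$ free indices. For free $i$, let $\G_i$ be generated by $W_{(i+1)\delta}-W_{i\delta}$ and $J(i\delta,(i+1)\delta)$. For the other $i\in\{0,\dots,1/\delta-1\}$, let $\G_i$ be generated by all increments of $W$ in $[i\delta,(i+1)\delta]$. Let $\G$ be the completion of $\bigvee_i\G_i$. By the relation
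\[
J(s,u)=J(s,t)+J(t,u)+(W_t-W_s)(W_u-W_t)^\top,\qquad s\le t\le u,
\]
the approximation $V$ is $\G$-measurable. So is $\mil_{1/\delta,T}$, the value at time $T$ of the Milstein scheme with step size $\delta$. Put $Z=X_T-\EE[X_T|\G]$.

\emph{Step 1: a lower bound for $Z$ in $L_2$.} For free $i$ put $\mathcal H_i=\F_{i\delta}\vee\G_i$. The spaces $L_2(\F_{(i+1)\delta})\ominus L_2(\mathcal H_i)$ are mutually orthogonal. They are also orthogonal to $L_2(\G)$. Indeed, $\G$ is contained in the $\sigma$-algebra generated by $\mathcal H_i$ and the increments of $W$ after time $(i+1)\delta$, and these increments are independent of $\F_{(i+1)\delta}$. With
\[
U_i=\EE[X_T|\F_{(i+1)\delta}]=\mathfrak m_{T-(i+1)\delta}(X_{(i+1)\delta}),
\]
Bessel's inequality gives
\[
\EE\|Z\|^2\ge\sum_{i\text{ free}}\EE\|U_i-\EE[U_i|\mathcal H_i]\|^2.
\]
A conditional variance is half the conditional mean square distance between two conditionally independent copies. Hence \eqref{expand}, the flow property and Lemmas~\ref{local} and~\ref{smallball} yield
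\[
\EE\|U_i-\EE[U_i|\mathcal H_i]\|^2\ge\tfrac14\EE\|X_{(i+1)\delta}-\EE[X_{(i+1)\delta}|\mathcal H_i]\|^2=\tfrac14\EE\,\mathcal E(X_{i\delta},\delta)^2\ge\delta^{5/2}/c.
\]
Summing over the free indices we obtain $\|Z\|_{L_2}\ge n^{-3/4}/c$.

\emph{Step 2: a lower bound for $Z$ in $L_1$.} By Theorem~\ref{upper}, $\|Z\|_{L_4}\le2\|X_T-\mil_{1/\delta,T}\|_{L_4}\le c\,n^{-3/4}$. H\"older's inequality gives $\|Z\|_{L_2}^3\le\|Z\|_{L_1}\|Z\|_{L_4}^2$. Therefore $\EE\|Z\|\ge n^{-3/4}/c$.

\emph{Step 3: from time $T$ to time $1$.} Let $\G'=\bigvee_{i<T/\delta}\G_i$. On an extension of the probability space choose $(\widetilde W_t)_{t\le T}$ such that, conditionally on $\G'$, it is independent of $W$ and has the same law as $(W_t)_{t\le T}$. For $t>T$ put $\widetilde W_t=\widetilde W_T+W_t-W_T$. Let $\widetilde X$ be the solution of \eqref{SDE} driven by the Brownian motion $\widetilde W$.

Then $(\widetilde X_1,V)$ and $(X_1,V)$ have the same law, and $\EE[\widetilde X_T|W]=\EE[X_T|\G']=\EE[X_T|\G]$. After time $T$ both solutions are driven by the same increments, which are independent of $(X_T,\widetilde X_T)$. By \eqref{stab2} and Jensen's inequality we conclude that
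\[
2\,\EE\|X_1-V\|\ge\EE\|X_1-\widetilde X_1\|\ge c^{-1}\EE\|X_T-\widetilde X_T\|\ge c^{-1}\EE\|Z\|.
\]
Together with Step 2 this proves the theorem.
\end{proof}

\section{Examples}\label{Exmpl}

\begin{exs}
The equation simulated in \cite[Section 5]{Ra25} has $d=m=2$, $\sigma_1(x)=\sigma_2(x)=x$ and $x_0=(0,2)^\top$. Its drift is $-(1,1)^\top$ for $\|x\|<2$ and $(1,1)^\top$ otherwise. Our conditions hold with $\gamma=1$ and $\Theta=\{\|x\|=2\}$, and $x_0$ is a jump point. By Theorems~\ref{upper} and~\ref{lower}, the $L_p$-error of $\mil_{n,1}$ is exactly of order $n^{-3/4}$ for every $p$. The empirical rates between $0.79$ and $0.84$ reported in \cite{Ra25} therefore do not persist asymptotically. The scheme $\mil_n^{\rm ad}$ has rate at least $1$ and uses only point evaluations of $W$.
\end{exs}

\begin{exs}
Let $\Theta$ be a union of finitely many hyperplanes with normals $v_1,\dots,v_K$. Let $\mu$ be bounded, and Lipschitz continuous on each component of $\R^d\setminus\Theta$. Let $\sigma$ be a constant matrix with $v_k^\top\sigma\ne0$ for all $k$; it may have rank one. Then (H1)--(H3) hold with affine $g_k$, $\gamma=1$ and $\partial\sigma_j=0$. So the Euler--Maruyama scheme has rate at least $3/4$ in every $L_p$. This includes rank-based particle systems with $\sigma=I_d$, in which the drift of each coordinate depends on its rank among all coordinates. As soon as two of the hyperplanes cross, $\Theta$ is not a hypersurface in the sense of \cite{LS17,MRY25,Ra25}.
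\end{exs}

\begin{exs}
Let $f\colon\R^{2\ell}\to\R^\ell$ be Lipschitz continuous and consider the kinetic equation $dU_t=V_t\,dt$, $dV_t=f(U_t,V_t)\,dt+dW_t$. Theorem~\ref{upper} with $\Theta=\emptyset$ and $\gamma=1$ shows that the Euler--Maruyama scheme has rate at least $1$, although the noise is degenerate and $f$ need not be differentiable.
\end{exs}

\section{Appendix: auxiliary facts}\label{Appendix}

\begin{Lem}\label{hyper}
Let $\Theta\subset\R^d$ be a $C^2$-hypersurface of positive reach with a continuous unit normal $\mathfrak n$. Then $\Theta$ is closed, and there is a $C^2$-function $g\colon\R^d\to\R$ with bounded first and second derivatives such that $g=0$ and $g'=\mathfrak n^\top$ on $\Theta$.
\end{Lem}

\begin{proof}
Choose $r>0$ such that $2r$ is smaller than the reach. The set $\Theta$ is closed, its principal curvatures $k_i$ satisfy $|k_i|\le1/(2r)$, and each point of $\Theta^r$ has a unique representation $y+\lambda\mathfrak n(y)$ with $y\in\Theta$ and $|\lambda|<r$, see \cite[Section 4]{Fe59}. The signed distance $\lambda$ is a $C^2$-function on $\Theta^r$ with gradient $\mathfrak n(y)$. Its Hessian has the eigenvalues $0$ and $-k_i/(1-\lambda k_i)$, see \cite[Section 14.6]{GT01}, and is therefore bounded. Multiply $\lambda$ by a smooth function with bounded derivatives that equals $1$ near $\Theta$ and is supported in $\Theta^r$.
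\end{proof}

\begin{Lem}\label{ito}
Let $g\colon\R^d\to\R$ be a $C^1$-function with Lipschitz continuous derivative, and let $Z$ be an It\^o process with drift $b$ and diffusion $\Sigma$. Then $g(Z)$ is an It\^o process with diffusion $g'(Z)\Sigma$ and drift $g'(Z)b+a$, where $|a|\le c\|\Sigma\|^2$ and $c$ depends only on $g$.
\end{Lem}

\begin{proof}
Apply It\^o's formula to mollifications of $g$. They converge locally uniformly, as do their first derivatives, and their second derivatives are uniformly bounded. In the limit, the continuous adapted process $A_t=g(Z_t)-g(Z_0)-\int_0^tg'(Z_s)\,dZ_s$ satisfies $|A_t-A_s|\le c\int_s^t\|\Sigma_u\|^2du$ for all $s\le t$. Hence $A$ has a progressively measurable density $a$ with the stated bound.
\end{proof}

\begin{Lem}[{\cite[Sections 16 and 21]{Bu73}}]\label{burk}
Let $(\mathcal H_i)_{i\ge0}$ be a filtration and let $p\ge2$. There is a constant $c$, depending only on $p$ and $d$, with the following properties.
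\begin{itemize}
\item[(i)] For all non-negative random variables $\xi_i$,
\[
\Bigl\|\sum_i\EE[\xi_i|\mathcal H_i]\Bigr\|_{L_p}\le c\Bigl\|\sum_i\xi_i\Bigr\|_{L_p}.
\]
\item[(ii)] For all $\R^d$-valued, $\mathcal H_{i+1}$-measurable $\xi_i\in L_p$ with $\EE[\xi_i|\mathcal H_i]=0$,
\[
\EE\sup_l\Bigl\|\sum_{i<l}\xi_i\Bigr\|^p\le c\,\EE\Bigl(\sum_i\EE\bigl[\|\xi_i\|^2\big|\mathcal H_i\bigr]\Bigr)^{p/2}+c\sum_i\EE\|\xi_i\|^p.
\]
\end{itemize}
\end{Lem}

\end{document}
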